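\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem*{conv}{Convention}
\numberwithin{equation}{thm}

\def\codim{\operatorname{codim}}
\def\D{\operatorname{\mathsf{D}}}
\def\depth{\operatorname{depth}}
\def\edim{\operatorname{edim}}
\def\Ext{\operatorname{Ext}}
\def\ge{\geqslant}
\def\HH{\operatorname{HH}}
\def\hom{\operatorname{Hom}}
\def\Ker{\operatorname{Ker}}
\def\le{\leqslant}
\def\lten{\otimes^{\mathbf{L}}}
\def\m{\mathfrak{m}}
\def\ol{\overline}
\def\soc{\operatorname{soc}}
\def\Tor{\operatorname{Tor}}
\begin{document}
\title{Gorenstein local rings whose Ext algebras have depth one}
\author{Claude}
\date{Autonomous unpublished manuscript}
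\begin{abstract}
Over every field and in every codimension at least four, we construct a Gorenstein local ring whose Ext algebra has depth one. This gives a negative answer to a question of Avramov and Veliche, and determines which depths occur in each codimension. The examples come from an isomorphism between the Ext algebra of a connected sum and that of a fiber product, which also shows that the Ext algebra does not detect the Gorenstein property.
\end{abstract}
\maketitle

\section{Introduction}
The Ext algebra of a commutative noetherian local ring $R$ with residue field $k$ is the graded algebra $E_R=\Ext_R^*(k,k)$, and its depth is the least integer $i$ such that $\Ext^i_{E_R}(k,E_R)\ne0$.
Avramov and Veliche \cite{AV2007} described the stable cohomology algebra of a Gorenstein local ring $R$ in terms of $E_R$ under the assumption that $\depth E_R\ge2$, and Ferraro \cite{F2019} refined their description.
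Avramov and Veliche verified this assumption for several classes of rings, including complete intersections of codimension at least two and Gorenstein rings of codimension three.
They asked whether it holds for every Gorenstein local ring of codimension at least two; see \cite[Section 8]{AV2007}.
The answer is negative in each codimension that was left open.

\begin{thm}[Corollary \ref{cor_depth}]\label{int1}
Let $c$ and $d$ be positive integers.
There exists a Gorenstein local ring $R$ with $\codim R=c$ and $\depth E_R=d$ if and only if $d\le c$ and $(c,d)\notin\{(2,1),(3,1)\}$.
When this is the case, $R$ can be chosen to be an artinian standard graded algebra over any prescribed field.
\end{thm}

For instance, the pair $(c,d)=(4,1)$ is realized by
\[
k[x_1,x_2,x_3,y]/(x_1^2,\,x_2^2,\,x_3^2,\,x_1y,\,x_2y,\,x_3y,\,y^3-x_1x_2x_3).
\]
This ring is a connected sum of two complete intersections.
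We deduce Theorem \ref{int1} from the following general result on connected sums, in which $\sqcup$ stands for the free product of graded $k$-algebras.

\begin{thm}[Theorem \ref{main}]\label{int2}
Let $R$ and $S$ be artinian Gorenstein local rings of length at least three with the same residue field $k$.
Assume that $\edim R\ge2$ and $\Ext^2_{E_R}(k,E_R)=0$.
Then there are isomorphisms of graded $k$-algebras
\[
E_{R\#S}\cong E_R\sqcup E_{S/\soc S}\cong E_{R\times_k(S/\soc S)},
\]
and these algebras have depth one.
\end{thm}

The ring $R\#S$ is Gorenstein, whereas $R\times_k(S/\soc S)$ is not.
Hence no condition on the Ext algebra characterizes Gorenstein rings.

The closest earlier result is due to Ananthnarayan, Avramov and Moore \cite{AAM2012}, who expressed $E_{R\#S}$ as an amalgamated product of $E_{R/\soc R}$ and $E_{S/\soc S}$.
The point of Theorem \ref{int2} is that the amalgamation can be removed.
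We do this by splitting the natural map $E_{R/\soc R}\to E_R$, after describing its kernel with the formality criterion of Kobayashi and Mifune \cite{KM2026}; see Proposition \ref{split}.
Further consequences are collected in Remark \ref{appl}.

\section{Connected sums and free products}
\begin{conv}
Local rings are commutative and noetherian, and their residue field is denoted by $k$.
For a local ring $A$, we write $\m_A$ for its maximal ideal and $\D(A)$ for its derived category, and put $\codim A=\edim A-\dim A$.
Complexes are indexed homologically, and $\tau_{\le n}$ and $\tau_{\ge n}$ are the soft truncations.
Modules and Ext groups over a graded $k$-algebra $E$ are graded, and $E^+$ is the ideal of elements of positive degree.
\end{conv}

Let $A$ be a local ring.
The product of $E_A=\bigoplus_n\hom_{\D(A)}(k,k[n])$ is composition, which also makes $\Ext_A^*(C,k)$ a left $E_A$-module for every complex $C$.
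We put $P^A_C(t)=\sum_n\dim_k\Ext_A^n(C,k)t^n$ and $P_A(t)=P^A_k(t)$, and use $\preccurlyeq$ to compare power series coefficient by coefficient.
A surjection of local rings $A\to B$ induces a homomorphism of graded algebras $E_B\to E_A$.
When $A$ is artinian Gorenstein and not a field, we set $\ol A=A/\soc A$ and denote the induced homomorphism by $\rho_A:E_{\ol A}\to E_A$.

We shall use the following known results.
\begin{enumerate}[\rm(a)]
\item\label{f_hopf}
The algebra $E_A$ is the universal enveloping algebra of a graded Lie algebra \cite[Theorem 10.2.1]{A1998}.
In particular, it is a connected cocommutative graded Hopf algebra.
\item\label{f_la}
If $A$ is artinian Gorenstein with $\edim A\ge2$, then $P_{\ol A}(t)^{-1}=P_A(t)^{-1}-t^2$; see \cite{LA1978}.
\item\label{f_fib}
For local rings $A$ and $B$, the projections from the fiber product induce an isomorphism $E_A\sqcup E_B\cong E_{A\times_kB}$, and $P_{A\times_kB}(t)^{-1}=P_A(t)^{-1}+P_B(t)^{-1}-1$; see \cite{M2009}.
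\item\label{f_kos}
If $A$ is an artinian Gorenstein Koszul $k$-algebra of socle degree $s$, then $\Ext^i_{E_A}(k,E_A)\ne0$ if and only if $i=s$; see \cite{S1996}.
\end{enumerate}

Let $C$ be a complex of $A$-modules whose homology modules are finite-dimensional $k$-vector spaces, and put $h_C(t)=\sum_i\dim_kH_i(C)t^i$.
When the homology of $C$ is bounded, \cite[Theorem 2.1]{KM2026} states that $P^A_C(t)\preccurlyeq h_C(t)P_A(t)$, and that equality forces $C\cong\bigoplus_iH_i(C)[i]$ in $\D(A)$.
We need a consequence of this for unbounded complexes.
Denote by
\[
\eta_C:\Ext_A^*(C,k)\to\bigoplus_n\hom_k(H_n(C),k)
\]
the map sending a morphism $f:C\to k[n]$ to $H_n(f)$.

\begin{lem}\label{num}
Let $C$ be as above, and assume that $H_i(C)=0$ for all $i<0$.
\begin{enumerate}[\rm(1)]
\item
One has $P^A_C(t)\preccurlyeq h_C(t)P_A(t)$.
\item
If equality holds, then $\eta_C$ is surjective and $\Ker\eta_C=E_A^+\cdot\Ext_A^*(C,k)$.
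\end{enumerate}
\end{lem}
\begin{proof}
Fix $n\ge0$, and put $L=\tau_{\le n}C$ and $U=\tau_{\ge n+1}C$.
There is an exact triangle $U\to C\to L\to U[1]$, and $\Ext_A^j(U,k)=0$ for $j\le n$.
Hence the $E_A$-linear map $\Ext_A^*(L,k)\to\Ext_A^*(C,k)$ is bijective in degrees at most $n$.
As $L$ has bounded homology and $n$ is arbitrary, (1) follows from \cite[Theorem 2.1]{KM2026}.

Applying (1) to $L$ and $U$, we get
\[
P^A_C(t)\preccurlyeq P^A_L(t)+P^A_U(t)\preccurlyeq h_L(t)P_A(t)+h_U(t)P_A(t)=h_C(t)P_A(t).
\]
Under the hypothesis of (2), this gives $P_L^A(t)=h_L(t)P_A(t)$.
By \cite[Theorem 2.1]{KM2026}, the complex $L$ is isomorphic to a finite direct sum of shifts of $k$.
For such a complex, $\eta_L$ is surjective with kernel $E_A^+\cdot\Ext_A^*(L,k)$, because $\eta_k$ is the augmentation of $E_A$.
Thus the conclusion of (2) holds in degrees at most $n$, and therefore in all degrees.
\end{proof}

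Let $R$ be an artinian Gorenstein local ring of length at least three, so that $\soc R\subseteq\m_R^2$.
Choose a generator of $\soc R$ and use it to identify $\soc R$ with $k$.
Since $\m_R$ is an $\ol R$-module, we have exact sequences of $\ol R$-modules
\[
\alpha_R:\ 0\to k\to\m_R\to\m_{\ol R}\to0,\qquad
\beta_R:\ 0\to\m_{\ol R}\to\ol R\to k\to0.
\]
Let $\theta_R\in E_{\ol R}^2$ be their Yoneda product.
The sequence $\alpha_R$ does not split, as $\soc R\subseteq\m_R^2$, and multiplication by $\beta_R$ is an isomorphism $\Ext^1_{\ol R}(\m_{\ol R},k)\to\Ext^2_{\ol R}(k,k)$.
Hence $\theta_R\ne0$.
As a sequence of $R$-modules, $\alpha_R$ is the pullback of $0\to k\to R\to\ol R\to0$ along the inclusion $\m_{\ol R}\to\ol R$ appearing in $\beta_R$.
Hence $\rho_R(\theta_R)=0$.

\begin{prop}\label{split}
Let $R$ be an artinian Gorenstein local ring with $\edim R\ge2$.
\begin{enumerate}[\rm(1)]
\item
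The map $\rho_R$ is surjective, and its kernel is the two-sided ideal generated by $\theta_R$.
\item
If $\Ext^2_{E_R}(k,E_R)=0$, then there is a homomorphism of graded $k$-algebras $\iota:E_R\to E_{\ol R}$ such that $\rho_R\iota$ is the identity.
\end{enumerate}
\end{prop}
\begin{proof}
Put $E=E_R$, $F=E_{\ol R}$, $\rho=\rho_R$, $\theta=\theta_R$ and $I=\Ker\rho$.

(1) Set $B=\ol R\lten_Rk$ and $C=\tau_{\ge1}B$.
The counit $\varepsilon:B\to k$ of the adjunction between extension and restriction of scalars is bijective on $H_0$, so it fits into an exact triangle
\[
C\to B\xrightarrow{\varepsilon}k\xrightarrow{\delta}C[1]
\]
in $\D(\ol R)$.
Adjunction identifies $\Ext^*_{\ol R}(B,k)$ with $E$, and the map induced by $\varepsilon$ with $\rho$.
Thus for each $n$ we have an exact sequence
\[
\Ext_{\ol R}^{n-1}(C,k)\xrightarrow{\delta^*}F^n\xrightarrow{\rho}E^n,
\]
and $\delta^*$ is left $F$-linear.
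The exact sequence $0\to k\to R\to\ol R\to0$ yields connecting isomorphisms
\begin{equation}\label{conn}
H_i(C)=\Tor_i^R(\ol R,k)\cong\Tor_{i-1}^R(k,k)\quad\text{for all }i\ge1.
\end{equation}
Hence $h_C(t)=tP_R(t)$.
By Lemma \ref{num}(1) and (\ref{f_la}),
\[
P_{\ol R}(t)\preccurlyeq P_R(t)+tP_C^{\ol R}(t)\preccurlyeq P_R(t)+t^2P_R(t)P_{\ol R}(t)=P_{\ol R}(t).
\]
Both inequalities are therefore equalities.
The first one shows that $\rho$ is surjective and that $\delta^*$ maps $\Ext^*_{\ol R}(C,k)$ isomorphically onto $I$.
The second one and Lemma \ref{num}(2) show that $\Ker\eta_C=F^+\cdot\Ext^*_{\ol R}(C,k)$.

Since $H_i(C)=0$ for $i\le0$ and $H_1(C)\cong k$, we have $I^n=0$ for $n\le1$, and $\Ext^1_{\ol R}(C,k)\cong\hom_k(H_1(C),k)$.
As $0\ne\theta\in I^2$, we can write $\theta=\delta^*(f)$ for a morphism $f:C\to k[1]$ such that $H_1(f)$ is bijective.

Let $n\ge0$ and $u\in F^n$.
Put $\ol u=\ol R\lten_R\rho(u):B\to B[n]$.
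The naturality of the counit gives $\varepsilon[n]\circ\ol u=u\circ\varepsilon$.
Complete this square to a morphism of exact triangles by a morphism $u':C\to C[n]$.
Then $\delta[n]\circ u=\pm u'[1]\circ\delta$, and so
\[
\theta u=\pm\delta^*(f_u),\quad\text{where }f_u=f[n]\circ u'\in\Ext_{\ol R}^{n+1}(C,k).
\]
We have $\eta_C(f_u)=H_1(f)\circ H_{n+1}(u')$.
Up to sign, the map $H_{n+1}(u'):H_{n+1}(C)\to H_1(C)$ coincides with $H_{n+1}(\ol u)$.
By the naturality of the connecting maps \eqref{conn}, it is identified up to sign with
\[
H_n(k\lten_R\rho(u)):\Tor_n^R(k,k)\to\Tor_0^R(k,k)=k.
\]
The assignment $v\mapsto H_n(k\lten_Rv)$ is a bijection $E^n\to\hom_k(\Tor_n^R(k,k),k)$, as one sees from a minimal free resolution of $k$.
Since $\rho$ is surjective, the elements $\eta_C(f_u)$ with $u\in F^n$ span $\hom_k(H_{n+1}(C),k)$.
Consequently, the elements $f_u$ span $\Ext^*_{\ol R}(C,k)$ modulo $F^+\cdot\Ext^*_{\ol R}(C,k)$.
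Applying $\delta^*$, we obtain $I=\theta F+F^+I$.
Induction on the degree now gives $I=F\theta F$.

(2) By (1), for each $j\ge0$ there is a surjective homomorphism of $E$-bimodules
\[
E^{\otimes(j+1)}\to I^j/I^{j+1},\qquad
\rho(a_0)\otimes\cdots\otimes\rho(a_j)\mapsto a_0\theta a_1\cdots\theta a_j,
\]
which raises degrees by $2j$.
By (\ref{f_la}) we have $\sum_{j\ge0}t^{2j}P_R(t)^{j+1}=P_{\ol R}(t)$, which is the Hilbert series of $\bigoplus_{j\ge0}I^j/I^{j+1}$.
Hence all these surjections are bijective.
In particular, for $j\ge1$ the bimodule $M_j=I^j/I^{j+1}$ is free over the enveloping algebra $E^{\rm e}=E\otimes_kE^{\rm op}$.

We claim that the Hochschild cohomology $\HH^2(E,M_j)$ vanishes for all $j\ge1$.
Let $\Delta$ and $\sigma$ be the coproduct and the antipode of $E$; see (\ref{f_hopf}).
Via the algebra homomorphism $(1\otimes\sigma)\Delta:E\to E^{\rm e}$, the algebra $E^{\rm e}$ is free both as a left and as a right $E$-module, and $E^{\rm e}\otimes_Ek\cong E$.
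This gives the standard isomorphism
\[
\HH^2(E,M_j)=\Ext^2_{E^{\rm e}}(E,M_j)\cong\Ext_E^2(k,M_j)
\]
(cf.\ \cite[Chapter X, Section 6]{CE1956}), where the $E$-module $M_j$ on the right is free.
As $M_j$ is finite-dimensional in each degree, it is also the product, in the category of graded $E$-modules, of a family of shifts of $E$.
The claim thus follows from the assumption $\Ext_E^2(k,E)=0$.

Let $\iota_1:E\to F/I$ be the inverse of the isomorphism induced by $\rho$.
Suppose that it has been lifted to a homomorphism of graded algebras $\iota_j:E\to F/I^j$.
The pullback of $F/I^{j+1}\to F/I^j$ along $\iota_j$ is a graded square-zero extension of $E$ by the bimodule $M_j$.
It splits by the claim, so $\iota_j$ lifts to $\iota_{j+1}:E\to F/I^{j+1}$.
Since $I^j$ is zero in degrees less than $2j$, the maps $\iota_j$ stabilize in each degree and define the desired homomorphism $\iota$.
\end{proof}

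\begin{rem}
Proposition \ref{split}(1) is known in substance.
It reflects the theorem of Levin and Avramov \cite{LA1978} that $R\to\ol R$ is a Golod homomorphism, and it is the algebraic counterpart of the inertness of the top cell of a Poincar\'e duality space \cite{HL1987}.
The Hilbert series argument for the freeness of $I^j/I^{j+1}$ goes back to Anick \cite{An1982}.
\end{rem}

Let $R$ and $S$ be artinian Gorenstein local rings of length at least three, with chosen socle generators $r$ and $s$.
The {\em connected sum} $R\#S$ is the quotient of $R\times_kS$ by the ideal generated by $(r,-s)$.
It is an artinian Gorenstein local ring \cite{AAM2012}, and its socle is generated by the common image of $(r,0)$ and $(0,s)$.
The next theorem holds for any choice of $r$ and $s$.

\begin{thm}\label{main}
Let $R$ and $S$ be artinian Gorenstein local rings of length at least three with the same residue field $k$.
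Assume that $\edim R\ge2$ and $\Ext^2_{E_R}(k,E_R)=0$.
\begin{enumerate}[\rm(1)]
\item
There are isomorphisms of graded $k$-algebras $E_{R\#S}\cong E_R\sqcup E_{\ol S}\cong E_{R\times_k\ol S}$.
\item
One has $\depth E_{R\#S}=1$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) The second isomorphism is given by (\ref{f_fib}).
Put $T=R\#S$.
Then $\ol T=\ol R\times_k\ol S$ and $\edim T\ge2$.
Using (\ref{f_fib}), we identify $E_{\ol T}$ with $E_{\ol R}\sqcup E_{\ol S}$.

We first compute $\theta_T$.
We have $\m_{\ol T}=\m_{\ol R}\oplus\m_{\ol S}$ and $\m_T=(\m_R\oplus\m_S)/k(r,-s)$.
Thus $\alpha_T$ is the pushout of $\alpha_R\oplus\alpha_S$ along the addition map $k\oplus k\to k$.
In other words, its components in $\Ext^1_{\ol T}(\m_{\ol R},k)\oplus\Ext^1_{\ol T}(\m_{\ol S},k)$ are $\alpha_R$ and $\alpha_S$.
The components of $\beta_T$ in $\Ext^1_{\ol T}(k,\m_{\ol R})\oplus\Ext^1_{\ol T}(k,\m_{\ol S})$ are $\beta_R$ and $\beta_S$, since $\ol T/\m_{\ol S}=\ol R$ and $\ol T/\m_{\ol R}=\ol S$.
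Therefore $\theta_T=\theta_R+\theta_S$, and hence
\begin{equation}\label{theta}
\rho_T(\theta_R)=-\rho_T(\theta_S).
\end{equation}

Take $\iota:E_R\to E_{\ol R}$ as in Proposition \ref{split}(2), and consider the composite homomorphism
\[
\Phi:E_R\sqcup E_{\ol S}\xrightarrow{\iota\sqcup1}E_{\ol R}\sqcup E_{\ol S}=E_{\ol T}\xrightarrow{\rho_T}E_T.
\]
By Proposition \ref{split}(1), we have $E_{\ol R}=\iota(E_R)+E_{\ol R}\theta_RE_{\ol R}$.
Induction on the degree shows that the algebra $E_{\ol R}$ is generated by $\iota(E_R)$ and $\theta_R$.
The map $\rho_T$ is surjective by Proposition \ref{split}(1) applied to $T$, so $E_T$ is generated by the image of $\Phi$ and $\rho_T(\theta_R)$.
The latter element lies in the image of $\Phi$ by \eqref{theta}.
Thus $\Phi$ is surjective.

By (\ref{f_la}) for $T$ and $R$, together with (\ref{f_fib}),
\[
\frac1{P_T(t)}=\frac1{P_{\ol T}(t)}+t^2
=\frac1{P_{\ol R}(t)}+\frac1{P_{\ol S}(t)}-1+t^2
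=\frac1{P_R(t)}+\frac1{P_{\ol S}(t)}-1
=\frac1{P_{R\times_k\ol S}(t)}.
\]
So the source and the target of $\Phi$ have the same Hilbert series, and $\Phi$ is bijective.

(2) Put $X=E_R$, $Y=E_{\ol S}$ and $G=X\sqcup Y$.
Neither $R$ nor $\ol S$ is a field, so $X^+$ and $Y^+$ are nonzero.
The algebra $G$ has a basis consisting of the words whose letters are taken alternately from homogeneous bases of $X^+$ and $Y^+$.
It follows that $G$ is free as a left $X$-module and as a left $Y$-module, and that
\[
G^+=X^+G\oplus Y^+G=GX^+\oplus GY^+.
\]

Let $g\in G$ be a homogeneous element with $G^+g=0$.
Its coordinates with respect to a homogeneous basis of $G$ over $X$ are annihilated by $X^+\ne0$, so none of them is a nonzero scalar.
Hence $g\in X^+G$.
Similarly $g\in Y^+G$, and thus $g=0$.
This shows that $\hom_G(k,G)=0$.

The projection $G^+\to GX^+\subseteq G$ is a homomorphism of left $G$-modules of degree zero.
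It is the identity on $X^+$ and zero on $Y^+$, so it is not multiplication by a scalar.
Therefore it does not extend to $G$, and we get $\Ext^1_G(k,G)\ne0$.
\end{proof}

We can now determine the depths that occur in a given codimension.

\begin{cor}\label{cor_depth}
Let $k$ be a field, and let $c$ and $d$ be positive integers.
The following are equivalent.
\begin{enumerate}[\rm(1)]
\item
There is a Gorenstein local ring $R$ with $\codim R=c$ and $\depth E_R=d$.
\item
There is an artinian Gorenstein standard graded $k$-algebra $R$ with $\codim R=c$ and $\depth E_R=d$.
\item
One has $d\le c$ and $(c,d)\notin\{(2,1),(3,1)\}$.
\end{enumerate}
In particular, the question of Avramov and Veliche has a negative answer in every codimension $c\ge4$.
\end{cor}
\begin{proof}
It is clear that (2) implies (1).
The implication from (1) to (3) is known.
Indeed, every local ring satisfies $\depth E_R\le\edim R-\depth R$, and every Gorenstein local ring of codimension two or three satisfies $\depth E_R\ge2$; see \cite{FHJLT1988} and \cite[Section 8]{AV2007}.

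Assume (3).
If $c=d=1$, then $R=k[x]/(x^2)$ works by (\ref{f_kos}).

Suppose that $2\le d\le c$, and put $n=c-d+2$.
The algebra $A=k[x_1,\dots,x_n]/(x_ix_j,\,x_i^2-x_j^2\mid i\ne j)$ is Gorenstein with Hilbert series $1+nt+t^2$.
Since $\m_{\ol A}^2=0$, it follows from (\ref{f_la}) that $P_A(t)^{-1}=1-nt+t^2$, and so $A$ is Koszul; see \cite{Fr1999}.
As tensor products of Koszul algebras are Koszul,
\[
R=A[z_1,\dots,z_{d-2}]/(z_1^2,\dots,z_{d-2}^2)
\]
is an artinian Gorenstein Koszul algebra of codimension $c$ and socle degree $d$.
Hence $\depth E_R=d$ by (\ref{f_kos}).

It remains to treat the case where $d=1$ and $c\ge4$.
Set
\[
Q=k[x_1,x_2,x_3]/(x_1^2,x_2^2,x_3^2),\qquad
S=k[y_1,\dots,y_{c-3}]/\bigl((y_1^4)+(y_iy_j,\,y_i^3-y_j^3\mid i\ne j)\bigr).
\]
These are artinian Gorenstein algebras whose socles are generated by $x_1x_2x_3$ and $y_1^3$, respectively.
Both generators have degree three, so $R=Q\#S$ is a standard graded Gorenstein algebra of codimension $c$.
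Since $Q$ is Koszul, (\ref{f_kos}) gives $\Ext^2_{E_Q}(k,E_Q)=0$.
Theorem \ref{main} now shows that $\depth E_R=1$.
\end{proof}

\begin{rem}\label{appl}
We close with further consequences of Theorem \ref{main} and a comment on its hypotheses.
\begin{enumerate}[\rm(1)]
\item
The socle of $R\times_k\ol S$ is $\soc R\oplus\soc\ol S$, which has dimension $1+\edim S$.
Thus a Gorenstein ring can have the same Ext algebra as an artinian ring of any prescribed type.
The Hopf structure does not detect the Gorenstein property either.
Indeed, for $R=k[x_1,x_2,x_3]/(x_1^2,x_2^2,x_3^2)$ and $S=k[y]/(y^3)$, the algebras in Theorem \ref{main}(1) are generated by elements of degree one.
Such elements are primitive, so the isomorphisms preserve coproducts.
\item
A local ring $A$ is Gorenstein if and only if the stable cohomology group $\widehat{\Ext}{}^0_A(k,k)$ has finite dimension \cite{AV2007}.
Hence $R\#S$ and $R\times_k\ol S$ have isomorphic absolute cohomology algebras but nonisomorphic stable cohomology algebras.
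\item
Let $k$ be algebraically closed of characteristic zero, and let $h>n\ge3$.
By \cite{ER2012}, an artinian Gorenstein local $k$-algebra with Hilbert function $(1,h,n,1)$ is a connected sum $R\#S$, where $R$ is graded with Hilbert function $(1,n,n,1)$ and $S$ has Hilbert function $(1,h-n,1)$.
When the cubic form defining $R$ is general, $R$ is Koszul by \cite{CRV2001}.
Then (\ref{f_kos}) and Theorem \ref{main} give $\depth E_{R\#S}=1$.
Depth one is therefore the typical behavior for these Hilbert functions.
\item
Neither assumption on $R$ in Theorem \ref{main} can be removed.
Let $R$ and $S$ be standard graded Gorenstein algebras of socle degree two.
Then $R\#S$ is Koszul of socle degree two, so $\depth E_{R\#S}=2$ by (\ref{f_kos}).
If $\edim R\ge2$, only the vanishing of $\Ext^2_{E_R}(k,E_R)$ fails.
If $R=k[x]/(x^3)$, then $E_R$ is the tensor product of an exterior algebra and a polynomial algebra, each on one generator, and only the condition $\edim R\ge2$ fails.
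\end{enumerate}
\end{rem}

\end{document}
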